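# A direct proof that PACE converges to market equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao, Kroer and Peysakhovich proved that the PACE dynamics converge to equilibrium in an online Fisher market with i.i.d. items. Their proof combines Eisenberg–Gale duality with the convergence theory of regularized dual averaging. We give a short, self-contained proof that uses neither. It needs the fact that the highest bidder wins, and one integral of a monotone function of one variable. The proof recovers the original explicit bounds, after two corrections that we show are necessary. It also removes the logarithms from the rates: the errors in multipliers, utilities and spending, as well as regret and envy, all have mean square $O(1/t)$.

## 1. The theorem

### The market

There are $n$ buyers with budgets $B_i>0$, where $\sum_iB_i=1$. The items $\theta_1,\theta_2,\dots$ are independent copies of a random element $\theta$ of a measurable space. Buyer $i$ has a bounded measurable valuation $v_i\ge0$, normalized as in [1] so that $\mathbb E v_i(\theta)=1$.

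A *static equilibrium* consists of an integrable price $p^*(\theta)\ge0$ and shares $x_i^*(\theta)\ge0$ such that:

- $\sum_i x_i^*\le1$, with equality almost surely where $p^*>0$;
- $x_i^*$ maximizes $\mathbb E[v_ix]$ over bounded $x\ge0$ with $\mathbb E[p^*x]\le B_i$.

Our shares are the allocations of [1] divided by the supply density. Fix an equilibrium, and put
$$u_i^*=\mathbb E[v_ix_i^*],\qquad \beta_i^*=B_i/u_i^*.$$
The appendix recalls the classical argument for existence.

### The dynamics

Fix $\delta>0$ and let $h=1+\delta$. Let $\Pi_i$ denote projection onto $[B_i/h,\,h]$. Start from any multipliers $\beta_i^1$ in these intervals.

At time $t$, buyer $i$ bids $\beta_i^tv_i(\theta_t)$. A highest bidder receives the item and pays her bid $p^t$. Ties may be broken by any rule that does not look at future items. Let $x_i^t\in\{0,1\}$ indicate the winner, and set
$$u_i^t=v_i(\theta_t)x_i^t,\qquad \bar u^t=\frac1t\sum_{\tau\le t}u^\tau,\qquad \beta_i^{t+1}=\Pi_i(B_i/\bar u_i^t),$$
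with $B_i/0=\infty$. This is PACE.

### The errors

A bundle $z\in[0,1]^t$ of the first $t$ items has value, cost and mispricing
$$U_i(z)=\frac1t\sum_{\tau\le t} v_i(\theta_\tau)z_\tau,\qquad P(z)=\frac1t\sum_{\tau\le t} p^\tau z_\tau,\qquad \eta(z)=\frac1t\sum_{\tau\le t}\big(p^*(\theta_\tau)-p^\tau\big)z_\tau .$$
Buyer $i$ holds the bundle $x_i=(x_i^\tau)_{\tau\le t}$ and spends $\bar b_i^t=P(x_i)$. Her *regret* and *envy* are
$$r_i^t=\Big(\max_{P(z)\le B_i}U_i(z)-\bar u_i^t\Big)_+,\qquad \rho_i^t=\max_k\frac{U_i(x_k)}{B_k}-\frac{\bar u_i^t}{B_i}.$$

Write $V_i=\|v_i\|_\infty\ge1$, $V=\max_iV_i$ and $B_{\min}=\min_iB_i$. Following [1], put
$$\xi_i^t=|\bar u_i^t-u_i^*|,\qquad \Delta_i^t=|\bar b_i^t-B_i|,\qquad \eta_i^t=\eta(x_i),\qquad \gamma_t=\frac Vt\sum_{\tau\le t}\|\beta^\tau-\beta^*\|_\infty .$$
Norms without a subscript are Euclidean. Our three constants, each at least $1$, are
$$G^2=\mathbb E\max_i v_i(\theta)^2\le V^2,\qquad L=\frac{h^2}{B_{\min}},\qquad K=\frac{Vh}{\delta B_{\min}}.$$
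In the notation of [1], $\delta=\delta_0$ and $L=1/\sigma$.

**Theorem.** *Let*
$$R_t=\frac{L^2G^2}{t}\,\min\{6+\log t,\ 8KL\}.$$
*For every $t\ge1$:*

**(a)** $\mathbb E\|\beta^t-\beta^*\|^2\le R_t$.

**(b)** $\mathbb E\|\bar u^t-u^*\|^2\le (V/\delta)\,R_{t+1}$.

**(c)** $\mathbb E\gamma_t^2\le4V^2R_t$, *and almost surely*
$$\|\bar b^t-B\|\le\|\bar u^t-u^*\|+\gamma_t,\qquad |\eta_i^t|\le\gamma_t,$$
$$r_i^t\le\xi_i^t+\frac{\gamma_t}{B_i},\qquad \rho_i^t\le\frac1{B_i}\Big(\xi_i^t+\max_{k\ne i}\frac{(\Delta_k^t+\eta_k^t)_+}{B_k}\Big),$$
*where an empty maximum is $0$.*

*In particular, the errors in multipliers, utilities and spending, and every buyer's regret and envy, have mean square $O(1/t)$.*

PACE allocates every item, so it attains an online market equilibrium asymptotically in the sense of [1].

## 2. Previous results and what is new

**The known theorem.** The main result of Gao, Kroer and Peysakhovich [1, Theorems 3–6] gives mean-square rates $O(\log t/t)$ for multipliers and utilities, and $O(\log^2t/t)$ for spending, regret and envy. Their proof has three stages:

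1. Characterize the equilibrium through infinite-dimensional Eisenberg–Gale duality [2, 3].
2. Reformulate the dual program and identify PACE with dual averaging on it.
3. Import Xiao's convergence theorem [4], which rests on his regret bound, and transfer the result to the other quantities.

Later stochastic analyses of PACE also go through dual averaging. Liao, Gao and Kroer [5] treat nonstationary arrivals. Yang, Liao, Gao and Kroer [6] treat PACE without projection and retain the $O(\log t/t)$ rate.

**The closest elementary argument.** Neely [7] analyzes gradient scheduling with running averages by expanding the welfare over one step. He obtains a welfare gap of $O(\log t/t)$ for smooth concave objectives, and the same mean-square rate under strong concavity. His results do not directly give the theorem above. The logarithm is not smooth at $0$, while the objective whose gradient is the projected PACE rule is affine near $0$. Moreover, the logarithm in the welfare gap is unavoidable in his model [8].

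**What is new.** A buyer's multiplier error is a monotone function of her average utility. We use its integral as a potential. The potential is comparable to the squared multiplier error, and its drift contains the negative of that same squared error. One induction then gives the rate $1/t$.

The convergence proof involves no optimization problem, dual program, subgradient or online-learning regret bound. It needs no estimate of the probability of a projection, and it invokes no result from the references. To my knowledge, the $O(1/t)$ rates for PACE are also new. Their constant $8KL$ can be large, so we prove the original $6+\log t$ bound as well.

**Credit for the tools.** The one-step expansion is the usual Frank–Wolfe calculation, as in [7]. The potential is a Bregman divergence, equivalently a Fenchel coupling [9]. Inequality (4) below is standard for smooth convex functions [10, Theorem 2.1.5]. Here it follows from a single integration.

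## 3. Proof

Write $e^t=\beta^*-\beta^t$ and $a_t=\mathbb E\|e^t\|^2$.

### Step 1. The highest bidder wins

Market clearing gives $\mathbb Ep^*=\sum_i\mathbb E[p^*x_i^*]\le1$. So buyer $i$ can afford the constant share $B_i$. Hence $B_i\le u_i^*\le1$, and therefore $B_i\le\beta_i^*\le1$.

Also $p^*\ge\beta_i^*v_i$ almost surely. Otherwise a multiple of the indicator of $\{p^*<\beta_i^*v_i\}$ would give utility $u_i^*$ at cost less than $B_i$, and a slightly larger multiple would beat $x_i^*$. Thus
$$1=\mathbb E\sum_i\beta_i^*v_ix_i^*\le\mathbb E\max_i\beta_i^*v_i\le\mathbb Ep^*\le1,$$
which forces
$$p^*=\max_i\beta_i^*v_i=\sum_i\beta_i^*v_ix_i^*\quad\text{almost surely.}\tag{1}$$

Let $w_i^t=v_i(\theta_t)x_i^*(\theta_t)$ be the utility that the equilibrium would give buyer $i$ from item $t$. Each allocation serves the highest bidders at its own multipliers:
$$\langle\beta^t,w^t\rangle\le\langle\beta^t,u^t\rangle,\qquad \langle\beta^*,u^t\rangle\le\langle\beta^*,w^t\rangle .$$
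Adding gives $\langle e^t,u^t-w^t\rangle\le0$. Since $w^t$ is independent of $e^t$ and has mean $u^*$,
$$\mathbb E\langle e^t,u^t-u^*\rangle\le0.\tag{2}$$

### Step 2. Integrate the multiplier error

For $s\in[0,V_i]$ and $y\in\prod_i[0,V_i]$, define
$$f_i(s)=\beta_i^*-\Pi_i(B_i/s),\qquad f(y)=(f_i(y_i))_i,\qquad F(y)=\sum_i\int_{u_i^*}^{y_i}f_i(s)\,ds .$$
Then $e^{t+1}=f(\bar u^t)$ for $t\ge1$, and $f(u^*)=0$.

Each $f_i$ is continuous and piecewise smooth, with $0\le f_i'\le L$. Indeed, its derivative is $0$ where the projection is active, and $(B_i/s)^2/B_i\le h^2/B_i$ elsewhere.

Let $\epsilon_i=\min\{h-\beta_i^*,\ \beta_i^*-B_i/h\}$, so that $\epsilon_i\ge B_i\delta/h$. Then
$$|s-u_i^*|\le\frac{V_i}{\epsilon_i}|f_i(s)|\le K|f_i(s)|.\tag{3}$$
If the projection is active, this holds because $|f_i(s)|\ge\epsilon_i$ and $|s-u_i^*|\le V_i$. Otherwise it holds because $s-u_i^*=sf_i(s)/\beta_i^*$ and $\beta_i^*\ge\epsilon_i$.

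Next, put $g(s)=f_i(s)-f_i(y_i)$. For $s\ge y_i$ we have
$$g(s)g'(s)/L\le g(s)\le L(s-y_i),$$
and for $s\le y_i$ both inequalities reverse. Integrate from $y_i$ to $y_i'$ and sum over $i$:
$$\frac{\|f(y')-f(y)\|^2}{2L}\le F(y')-F(y)-\langle f(y),y'-y\rangle\le\frac L2\|y'-y\|^2.\tag{4}$$
The left inequality, applied to the pairs $(u^*,y)$ and $(y,u^*)$, gives
$$\frac{\|f(y)\|^2}{2L}\le F(y)\le\langle f(y),y-u^*\rangle-\frac{\|f(y)\|^2}{2L}.\tag{5}$$
Finally, integrating (3), and substituting (3) into (5), give respectively the two sides of
$$\frac{\|y-u^*\|^2}{2K}\le F(y)\le K\|f(y)\|^2.\tag{6}$$

### Step 3. One recursion

Set $\bar u^0=u^*$, so that $\bar u^t=\bar u^{t-1}+(u^t-\bar u^{t-1})/t$ for all $t\ge1$. Put
$$A_t=2Lt\,\mathbb EF(\bar u^t),\qquad d_t=\mathbb E\|u^t-\bar u^{t-1}\|^2 .$$
Both $\|u^t\|$ and $\|w^t\|$ are at most $\max_iv_i(\theta_t)$. By Jensen's inequality, $u^t$, $\bar u^t$ and $u^*$ all have second moment at most $G^2$. These vectors are nonnegative, so $d_t\le2G^2$.

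For $t\ge2$, apply the right inequality of (4) and then the right inequality of (5):
$$\begin{aligned}
tF(\bar u^t)&\le tF(\bar u^{t-1})+\langle e^t,u^t-\bar u^{t-1}\rangle+\frac L{2t}\|u^t-\bar u^{t-1}\|^2\\
&\le(t-1)F(\bar u^{t-1})+\langle e^t,u^t-u^*\rangle-\frac{\|e^t\|^2}{2L}+\frac L{2t}\|u^t-\bar u^{t-1}\|^2 .
\end{aligned}$$
Take expectations and use (2):
$$\boxed{\,A_t\le A_{t-1}-a_t+L^2d_t/t.\,}\tag{7}$$
For $t=1$, inequality (4) gives $A_1\le L^2d_1$.

### Step 4. Parts (a) and (b)

*The bound without a logarithm.* Let $q=1/(2KLt)\le1$. By (6), $a_t\ge qA_{t-1}$. So (7) gives
$$A_t\le(1-q)A_{t-1}+q\cdot4KL^3G^2 .$$
Since $A_1\le2L^2G^2$, induction yields $A_t\le4KL^3G^2$. Hence
$$(1+1/t)A_t\le 8KL\cdot L^2G^2.\tag{8}$$

*The constant $6+\log t$.* This paragraph is needed only to match the explicit constant of [1]. Expanding the square gives
$$\|\bar u^\tau\|^2=\Big(1-\frac1\tau\Big)\|\bar u^{\tau-1}\|^2+\frac1\tau\|u^\tau\|^2-\Big(\frac1\tau-\frac1{\tau^2}\Big)\|u^\tau-\bar u^{\tau-1}\|^2,$$
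so
$$\frac{d_\tau}\tau\le\frac{G^2}\tau+\frac{2G^2}{\tau^2}+\mathbb E\|\bar u^{\tau-1}\|^2-\mathbb E\|\bar u^\tau\|^2 .$$
Sum over $2\le\tau\le t$ and add $d_1\le2G^2$. By (7),
$$\frac{A_t}{L^2}\le\sum_{\tau\le t}\frac{d_\tau}\tau\le G^2\Big(\frac{\pi^2}3+\sum_{\tau\le t}\frac1\tau\Big)\le G^2\big(4+\log(t+1)\big).$$
Here we used $\pi^2/3<3.3$ and $\sum_{\tau\le t}1/\tau<\log(t+1)+0.6$. The first inequality in the display also gives $A_t/t\le2L^2G^2$. Therefore
$$(1+1/t)A_t\le\big(6+\log(t+1)\big)L^2G^2.\tag{9}$$

*Conclusion.* Together, (8) and (9) say that $A_t/t\le R_{t+1}$. The left sides of (5) and (6) now give
$$a_{t+1}\le R_{t+1},\qquad \mathbb E\|\bar u^t-u^*\|^2\le\frac KLR_{t+1}\le\frac V\delta R_{t+1}.$$
Also $a_1\le nh^2\le L\le R_1$. This proves (a) and (b).

### Step 5. Part (c)

Since $\tau R_\tau$ is nondecreasing, the triangle inequality for the root-mean-square norm gives
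$$(\mathbb E\gamma_t^2)^{1/2}\le\frac Vt\sum_{\tau\le t}\sqrt{tR_t/\tau}\le2V\sqrt{R_t}.$$

The spending bound follows from $\beta_i^*\le1$, $\|u^\tau\|\le V$ and the identity
$$\bar b_i^t-B_i=\beta_i^*(\bar u_i^t-u_i^*)-\frac1t\sum_{\tau\le t}e_i^\tau u_i^\tau.\tag{10}$$

For regret and envy we compare with equilibrium prices, as in [1]. By (1), we have $|p^*(\theta_\tau)-p^\tau|\le V\|e^\tau\|_\infty$ and $\beta_i^*v_i\le p^*$. So every bundle $z$ satisfies
$$|\eta(z)|\le\gamma_t,\qquad \beta_i^*U_i(z)\le P(z)+\eta(z).$$
Recall that $1/\beta_i^*=u_i^*/B_i\le1/B_i$.

- If $P(z)\le B_i$, then $U_i(z)\le u_i^*+\gamma_t/B_i$.
- If $z=x_k$, then $P(z)\le B_k+\Delta_k^t$, so
$$\frac{U_i(x_k)}{B_k}\le\frac{u_i^*}{B_i}+\frac{(\Delta_k^t+\eta_k^t)_+}{B_iB_k}.$$

Substituting $u_i^*\le\bar u_i^t+\xi_i^t$ gives the regret bound and the envy bound, in which $k=i$ contributes $0$. ∎

## 4. Comparison with the original statements

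This section is not part of the proof. It checks that nothing in Theorems 3–6 of [1] has been lost. The separate quasilinear extension in the appendix of [1] is not treated here.

### The explicit bounds

**Theorem 3** of [1] is (a) with the first entry of the minimum.

**Theorem 4** has a coordinatewise inequality, which follows by squaring (3). Its vector inequality is (b) with $V/\delta$ replaced by
$$C=\frac{V^2/\delta^2+h^2}{B_{\min}^2}\ \ge\ 2n^2\,\frac V\delta .$$
So (b) improves that constant by a factor of at least $2n^2$.

**Theorem 5** has a coordinatewise mean-square inequality, which follows by squaring (10) and applying Jensen's inequality. For its vector inequality, note that $(6+\log x)/x$ decreases on $[1,\infty)$. Jensen's inequality and (a) give
$$\mathbb E\gamma_t^2\le\frac{V^2}t\sum_{\tau\le t}R_\tau\le\frac{V^2L^2G^2}t\Big(6+6\log t+\frac12\log^2t\Big).\tag{11}$$
Inserting (11) in $\mathbb E\|\bar b^t-B\|^2\le2CR_t+2\mathbb E\gamma_t^2$ gives the printed bound.

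**Theorem 6** follows from (c), with its explicit bound on $\mathbb E(\eta_i^t)^2$ given by (11).

The limiting utilities are proportional because $u_i^*\ge B_i$. They are Pareto optimal because, by (1), they maximize $\langle\beta^*,u\rangle$ among feasible utility vectors.

### Two necessary corrections

**The constant $G$.** The paper prints $G^2=\max_i\mathbb Ev_i^2\le V^2$. Its proof needs a bound on $\mathbb E\|u^t\|^2$. Since the winner depends on the item, the maximum belongs inside the expectation. The version with $G=V$ is unaffected and follows from our theorem. With $\max_i\mathbb Ev_i^2$, the multiplier bound is false, as the following market shows.

Take $n\ge3$ and $B_i=1/n$. With probability $1-1/n$, the item is worth $1$ to everyone. For each $i$, with probability $1/n^2$, it is worth $n$ to buyer $i$ and $0$ to the others. Then $\mathbb Ev_i=1$ and $\mathbb Ev_i^2<2$. An equilibrium splits the common item equally and gives each private item to its buyer, with $\beta_i^*=n/(2n-1)>1/2$.

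Among the first $n^2$ items, buyer $i$ has at least three private items with probability tending to $1-5/(2e)>0.08$. She wins all of them, and on this event $\beta_i^{n^2+1}\le1/3$. Hence, for large $n$,
$$a_{n^2+1}\ge 0.08\,n/36=n/450.$$
The printed bound is at most $2h^4(6+\log(n^2+1))$, which is smaller for fixed $\delta$ and large $n$.

Our proof also allows $G^2$ to be any uniform bound on $\mathbb E\|u^t\|^2$, as the dual averaging theorem does. The only other properties of $G$ that we used are $G\ge\|u^*\|$ and $G\ge1$. Each $u^t$ has at most one nonzero coordinate, so both follow from the convergence already proved:
$$G\ge\lim_t\mathbb E\|\bar u^t\|_1=\|u^*\|_1\ge1.$$

**The positive part in the envy bound.** The printed pathwise bound omits it. This does not affect the rates, but the inequality needs it.

Take $B=(\frac12,\frac12)$ and value vectors $(2,0),(0,1),(0,3)$ with probabilities $\frac12,\frac14,\frac14$. Then $u^*=(1,1)$ and $\beta^*=(\frac12,\frac12)$. Suppose the first two items are $(2,0)$ and $(0,1)$. At $t=2$ we get $\xi_1^t=0$, $\Delta_2^t=\delta/2$ and $\eta_2^t=-\frac14-\delta/2$. Without the positive part the bound would read $\rho_1^t\le-1$, but envy is nonnegative.

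### The rate $1/t$ is sharp

In this two-buyer market, each buyer wins every item she values. So $\bar u^t$ is an i.i.d. average, and
$$\mathbb E\|\bar u^t-u^*\|^2=\frac{\operatorname{Var}v_1+\operatorname{Var}v_2}{t}=\frac5{2t}.$$
By (3), also $a_{t+1}\ge5/(2K^2t)$. Thus the order $1/t$ in (a) and (b) cannot be improved.

## Appendix: existence of the static equilibrium

This is the classical argument of Eisenberg and Gale [2]. The share vectors with $x_i\ge0$ and $\sum_ix_i\le1$ form a closed, bounded, convex set in the Hilbert space of square-integrable $\mathbb R^n$-valued functions of $\theta$. This set is weakly compact. So some $x^*$ maximizes $\prod_i\mathbb E[v_ix_i]^{B_i}$, and the maximum is positive.

Define $u^*$ and $\beta^*$ from $x^*$ as before, and put $p^*=\max_i\beta_i^*v_i$. Differentiating along segments shows that $x^*$ maximizes $\mathbb E\sum_i\beta_i^*v_ix_i$, so (1) holds. Hence the market clears, and $x_i^*$ costs $\beta_i^*u_i^*=B_i$. Since $p^*\ge\beta_i^*v_i$, no affordable bundle gives buyer $i$ more than $u_i^*$.
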